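\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}

\title{Moduli spaces of Real bundles with many odd circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a closed formula, in every characteristic other than two, for the Betti numbers of the moduli space of stable Real bundles of rank four and odd degree over a real curve. The odd circles may be any non-separating set of real circles. The Betti numbers grow exponentially with the number of odd circles, and the Harder--Narasimhan stratification is in general neither perfect nor antiperfect. We also settle the separating case in rank two, which completes the calculation in that rank for all real curves.
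\end{abstract}

\section{Introduction}

Let $(\Sigma,\tau)$ be a compact Riemann surface of genus $g\geq 2$ with an anti-holomorphic involution. A \emph{Real bundle} is a holomorphic vector bundle $E$ with an anti-linear involution covering $\tau$. The components of $\Sigma^\tau$ are the \emph{real circles}, and a real circle is \emph{odd} for $E$ if the fixed part of $E$ is non-orientable over it.

For $n$ even and $d$ odd, the real locus of the moduli space of stable bundles of rank $n$ and degree $d$ has one connected component $M(n,d,C)$ for each set $C$ of real circles of odd cardinality $c$ \cite{bhh,sch}. It is a closed manifold, parametrizing the stable Real bundles whose set of odd circles is $C$. We say that $C$ \emph{separates} if its complement in $\Sigma$ is disconnected. This can happen only if $g$ is even and $C$ contains every real circle.

\begin{thm}\label{thm4}
Suppose that $C$ does not separate. Over any field of characteristic other than two, the Poincar\'e polynomial of $M(4,d,C)$ is
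\begin{multline*}
\frac{(1+t)^g(1+t^3)^g(1+t^5)^g(1+t^7)^{g-1}-t^{4g+c-2}(1+t)^{2g+c}(1+t^3)^{2g-c-1}}{(1-t^4)^2}\\
+t^{4g+c-3}(1+t)^{2g+c}(1+t^3)^{2g-c-3}\Big(2^{c-1}-1-\frac{c-1}{2}\cdot\frac{1+t+t^2}{1+t^2}\Big).
\end{multline*}
\end{thm}

This covers the whole real locus if $g$ is odd or $\Sigma\setminus\Sigma^\tau$ is connected, and all but one component otherwise. The first line is the familiar kind of Atiyah--Bott term. The second line appears once $c\geq3$. In that case the cokernel of the restriction map from the classifying space of the gauge group has dimension at least $2^{4g-3}(2^{c-1}-1)$ (see \S\ref{examples}).

In rank two the Poincar\'e polynomial is $(1+t)^g(1+t^3)^{g-1}$ when $C$ does not separate (see \cite{b3}; it also follows from Lemmas \ref{rank1} and \ref{rank2}). Our method supplies the remaining case.

\begin{thm}\label{thm2}
Suppose that $C$ separates. Over any field of characteristic other than two, the Poincar\'e polynomial of $M(2,d,C)$ is $(1+t)^g$ times
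$$\sum_{j<g/2}\binom gj\frac{t^{3j}-t^{g+j}}{1-t^2}+\sum_{j>g/2}\binom gj\frac{t^{g+j-1}-t^{3j-1}}{1-t^2}+(2^{c-1}-1)t^{g-1}(1+t)^{g-1}.$$
\end{thm}

We do not treat even ranks above four, or rank four when $C$ separates.

Baird \cite{b1} computed the cohomology of classifying spaces of twisted loop groups in order to study these moduli spaces in odd characteristic. The mod $2$ Betti numbers are known in all ranks \cite{b2,ls}, because the Atiyah--Bott argument \cite{ab} carries over; see \cite{dn} for recent work on the mod $2$ cohomology ring of the moduli stack. Away from $2$, Baird \cite{b3,b4} handled the rank two cases in which the unstable strata contribute nothing. He also computed the Betti numbers of the fixed determinant moduli space in degrees at most $g(n-1)-2$ \cite{b4}. Genus two is treated in \cite{bh}.

The difficulty in our cases is that most Harder--Narasimhan strata have zero Euler class. Each Gysin map then has a large kernel, so the stratification is neither perfect nor antiperfect in the sense of Ho--Liu \cite{hl}. We determine this kernel in three steps. Hecke modifications along the real circles give the first differential between strata, and this bounds the kernel from above. A Hecke operator at a non-real point, similar to Seidel's operator in quantum cohomology, shows that any failure of the bound to be sharp would recur at infinitely many strata. That is impossible, because the moduli space has finite dimensional cohomology.

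\textbf{Notation:} Coefficients lie in a field $F$ of characteristic other than two. We write $P(\cdot)$ for Poincar\'e series, and inequalities between series are coefficientwise. Symmetric difference is $\triangle$. We fix $C$ and a non-real point $x\in\Sigma$.

\section{Real gauge groups}

Let $\B_\gamma$ be the stack of Real bundles of type $\gamma=(n,d,B)$, where $B$ is the set of odd circles. Its homotopy type is the classifying space of the Real gauge group. Its open substacks of finite type are quotients of real algebraic manifolds, so equivariant Gysin sequences and Borel--Moore homology are available. Since $E_{\bar x}$ is conjugate to $E_x$, the odd Chern classes of $E_x$ vanish on $\B_\gamma$.

Let $o_\lambda$ be the orientation system of the real line $\det R\Gamma(E)$. Let $o_\alpha$ be that of the real fibre of $E$ at a point of the real circle $\alpha$, and put $o_B=\bigotimes_{\alpha\in B}o_\alpha$. Define
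$$\LL_\gamma=o_\lambda^{\,n}\otimes o_{B\triangle C},$$
and write $H(\cdot)$ for cohomology with these coefficients, or with their exterior product on a product of stacks. Note that $\LL_\gamma$ is trivial if $n$ is even and $B=C$.

A Harder--Narasimhan stratum with subquotients $E_i$ of types $\gamma_i=(n_i,d_i,B_i)$ is homotopy equivalent to $\prod\B^{ss}_{\gamma_i}$, and its normal bundle is the real part of $\bigoplus_{i<j}H^1(E_i^*\otimes E_j)$ (\cite{b2} \S2). The next two lemmas are orientation calculations of the kind made in \cite{ot,b3}.

\begin{lem}\label{orient}
On such a stratum, $\LL_\gamma$ tensored with the orientation system of the normal bundle is the exterior product of the $\LL_{\gamma_i}$.
\end{lem}

\begin{proof}
We identify the orientation system of $\det R\Gamma(E_1^*\otimes E_2)$ on each factor of $\B_{\gamma_1}\times\B_{\gamma_2}$. Fix $E_1=\OO(\Delta)\oplus\OO^{n_1-1}$ for a real divisor $\Delta$. The determinant is then $\det R\Gamma(E_2)^{n_1}$ times the determinants of the fibres of $E_2$ along $\Delta$, or their duals. Conjugate pairs of points contribute complex vector spaces, which are oriented. So we get $o_\lambda^{n_1}\otimes o_{B_1}$ on the second factor. By Serre duality we get $o_\lambda^{n_2}\otimes o_{B_2}$ on the first, since the canonical bundle has no odd circles. Now multiply over all pairs $i<j$.
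\end{proof}

\begin{lem}\label{rank1}
Let $\gamma$ have rank one. If $C$ separates, then $\LL_\gamma$ is trivial. Otherwise $H(\B_\gamma)=0$.
\end{lem}

\begin{proof}
We have $\B_\gamma\simeq(S^1)^g\times B\R^*$, so a non-trivial $\LL_\gamma$ is acyclic. Consider first a loop $L(z)$, where $z$ runs around a real circle $\alpha$. The monodromy of $o_\lambda$ is that of $L_z\otimes T_z\Sigma$, which is $-1$ exactly when $\alpha\notin B$. The monodromy of $o_{\alpha'}$ is $-1$ exactly when $\alpha'=\alpha$. Hence that of $\LL_\gamma$ is $-1$ exactly when $\alpha\notin C$.

Consider next a loop $L(z+\bar z)$, where $z$ follows a path in $\Sigma\setminus\Sigma^\tau$. Only $o_\lambda$ can have monodromy. It is $+1$ if the path is closed, and $-1$ if the path joins a point to its conjugate.

If $C$ does not separate, one of these loops has monodromy $-1$. If $C$ separates, they all have monodromy $+1$, and they generate $\pi_1(\B_\gamma)$ together with the automorphism $-1$. This automorphism acts by $(-1)^{(d+1-g)+(d+c)}=1$.
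\end{proof}

Remove a disc around $x$ and its conjugate, and let $\B^\circ$ classify Real bundles on what is left. The quotient of this surface by $\tau$ is a boundary connected sum of punctured tori, M\"obius bands, and one annulus for each real circle. As in \cite{b2}, it follows that $\B^\circ\simeq\Y_{hU(n)}$, where $\Y$ is a product of $g+1$ factors:
\begin{itemize}
\item two copies of $U(n)$ with the adjoint action for each torus;
\item $U(n)$ with the twisted adjoint action $A\cdot X=AXA^T$ for each band;
\item $\Y_\alpha=U(n)\times_{O(n)}O(n)^\pm$ for each real circle $\alpha$, where $O(n)^-$ is the non-identity component and is used when $\alpha$ is odd.
\end{itemize}
The homotopy quotients of the factors are classifying spaces of loop groups and twisted loop groups. The boundary monodromy, rescaled by a constant, is a map $\mu:\Y\to SU(n)$. The fibration $\B_\gamma\to\B^\circ$ is the pull-back along $\mu$ of $BU(n)\to SU(n)_{hU(n)}$, with fibre $\Omega SU(n)$. If $C$ does not separate, there is a factor $\Y_0$ that comes from a band or from a real circle outside $C$.

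In rank two, let $\rho:\hat\B_\gamma\to\B_\gamma$ be the unit sphere bundle of $E_x$, and put $\partial=\rho^*\rho_*$. Join $x$ to each $\alpha\in C$ by an arc avoiding the other circles of $C$. Restriction then gives maps from $\hat\B_\gamma$ to $\mathcal A^\pm=(S^3\times O(2)^\pm)_{hO(2)}$. The spaces $\mathcal A^\pm$ are closed oriented $3$-orbifolds whose isotropy groups are $2$-groups, and
$$H^*(\mathcal A^-)=\langle1,\eta\rangle,\qquad H^*(\mathcal A^+;o_\alpha)=\langle\bar e,e\rangle .$$
Here $\eta$ has degree $3$ and integral $1$ over $S^3$. The class $e$ is the Euler class of the real fibre, and $\bar e$, of degree $1$, is the slant product of the Euler class with $\alpha$.

\begin{lem}\label{rank2}
Suppose that $C$ does not separate and $\gamma=(2,d,B)$. If $B\not\subseteq C$, then $H(\B_\gamma)=0$. If $B\subseteq C$, then
$$H(\hat\B_\gamma)=A\otimes\bigotimes_{\alpha\in B}\langle1,\eta_\alpha\rangle\otimes\bigotimes_{\alpha\in C\setminus B}\langle\bar e_\alpha,e_\alpha\rangle,\qquad\partial=\sum_{\alpha\in B}\frac{\partial}{\partial\eta_\alpha}.$$
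Here $A$ is an exterior algebra on $g$ classes of degree $1$, pulled back by the determinant, and $g-c$ classes of degree $3$, which are slant products of $c_2$ with loops disjoint from $C$. The image of $\rho^*$ is $\ker\partial$. If $B\neq\emptyset$, then $c_2(E_x)=0$ and $\rho^*$ is injective. If $B=\emptyset$, then $H(\B_\gamma)$ is free over $F[c_2(E_x)]$.
\end{lem}

\begin{proof}
An odd factor is $U(2)/O(1)^2$. It has cohomology $\Lambda[\xi,\eta]$ with $\deg\xi=1$, and it is acyclic for $o_\alpha$. This proves the first claim. An even factor is $(S^1\times S^2\times S^1)/\Z_2$. It has cohomology $\Lambda[\xi,e\bar e]$, and twisted cohomology $\Lambda[\xi]\otimes\langle\bar e,e\rangle$.

The generator $x_3\in H^3(SU(2))$ restricts under $\mu$ to an exterior generator on $\Y_0$, because the maps $X\mapsto X\bar X$ on $SU(2)$ and $S^2\times S^1\to SU(2)$ have degree $\pm2$. So $H(\Y)$ is free over $\Lambda[\mu^*x_3]$. By the Eilenberg--Moore spectral sequence, the frame bundle of $E_x$ has cohomology $H(\Y)/(\mu^*x_3)$. It is a circle bundle over $\hat\B_\gamma$ with zero Euler class, and removing one generator of degree $1$ gives the formula.

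The classes $\eta_\alpha-\eta_{\alpha'}$, and all the generators other than the $\eta_\alpha$, come from $\B_\gamma$. This gives $\partial$. The remaining claims follow from the Gysin sequence of $\rho$.
\end{proof}

\begin{lem}\label{rank4}
If $C$ does not separate, then
$$P(\B_{(4,d,C)})=(1+t)^g(1+t^3)^g(1+t^5)^g(1+t^7)^{g-1}/(1-t^4)^2.$$
\end{lem}

\begin{proof}
We use the calculation for twisted loop groups in \cite{b1} \S7, which holds in all odd characteristics \cite{b3,b4}. The homotopy quotient of a band or an even circle has cohomology $F[c_2,c_4]\otimes\Lambda[\bar c_2,\bar c_4]$, and that of an odd circle has cohomology $F[c_2]\otimes\Lambda[\bar c_2]$. Here $\bar c_i$ is a slant product of $c_i$, of degree $2i-1$.

Start with an odd circle, and form the fibre product over $BU(4)$ with the other $g$ factors, one at a time. Each step is a $U(4)$-fibration over a product. Its generators transgress to differences of Chern classes, and the non-zero differences form a regular sequence. So each step multiplies the Poincar\'e series by $P(U(4))$.

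The exterior generators $\bar c_2,\bar c_3,\bar c_4$ of $H^*(SU(4)_{hU(4)})$ pull back to the sums of the corresponding classes over the bands and circles. Thus $\bar c_3$ pulls back to zero and, because of $\Y_0$, the ring $H^*(\B^\circ)$ is free over $\Lambda[\bar c_2,\bar c_4]$. The Eilenberg--Moore spectral sequence therefore begins with $H^*(\B^\circ)/(\bar c_2,\bar c_4)$ tensored with a divided power algebra on a class of degree $4$. This has the stated series. It collapses over $\Q$, where the fibration is principal with $k$-invariants $\bar c_2,\bar c_3,\bar c_4$. By universal coefficients it collapses over $F$.
\end{proof}

\section{Differentials between strata}

Let $n=2r$, where either $r=2$ and $C$ does not separate, or $r=1$ and $C$ separates. Write $\B=\B_{(n,d,C)}$ and $M=M(n,d,C)$. The semistable locus is an $\R^*$-gerbe over $M$, so the two have the same cohomology.

Let $h_E$ be the Harder--Narasimhan polygon of $E$. For integers $s\geq s_0=(d+1)/2$, define the closed substack $Y_s=\{E\mid h_E(r)\geq s\}$. Let $Z_s$ be the open part of $Y_s$ where there are just two subquotients, $E_1$ of rank $r$ and degree $s$, and $E_2$. Its codimension in $\B$ is
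$$\delta_s=r^2(g-1)+r(2s-d).$$
Its components $Z_{s,B}$ are indexed by the set $B$ of odd circles of $E_1$, with $|B|\equiv s$ mod $2$.

When $r=2$, every other unstable stratum has a subquotient of rank one. By Lemmas \ref{orient} and \ref{rank1} its Thom space is acyclic, and we call it \emph{negligible}. The unstable strata in rank two are negligible for the same reason. So in both cases $H(Z_{s,B})$ is the tensor product of the cohomologies $H(\B_{\gamma_i})$ of two full stacks. Put
$$K_s=H^*(\B,\B\setminus Y_s),\qquad K_s'=H^*(\B\setminus Y_{s+2},\B\setminus Y_s).$$
Suppressing the shifts by codimension, we have an exact sequence
$$H(Z_{s+1})\xrightarrow{\ i\ }K_s'\longrightarrow H(Z_s)\xrightarrow{\ d_1\ }H(Z_{s+1}).$$
The map $d_1$ is the first differential of a spectral sequence converging to $K_{s_0}$.

\begin{prop}\label{period}
For $s\geq s_0$ there are isomorphisms $\Theta:K_{s+r}\to K_s$ and $K'_{s+r}\to K'_s$ of degree $-2r^2$, and $H(Z_{s+r})\to H(Z_s)$ of degree $0$. They are compatible with the long exact sequences, with an endomorphism of $H^*(\B)$, and with multiplication by $c_2(E_x)$. If $r=2$ they preserve $B$.
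\end{prop}

\begin{proof}
Choose $y\neq x$ in the disc around $x$. Consider the stack of inclusions $E\subset E'$ with $E'/E\cong(\OO_y\oplus\OO_{\bar y})^r$. It is a bundle of complex Grassmannians over the stacks of degree $d$ and $d+n$, with projections $\pi$ and $\pi'$. Since $h_E\leq h_{E'}$, we have $\pi^{-1}(Y_s)\subseteq\pi'^{-1}(Y_s)$. So $\Theta=\pi'_*\pi^*$ acts on cohomology with supports in $Y_s$, naturally in $s$, and commutes with $c_2(E_x)$.

Let $s>(d+n)/2$, and let $E'\in Z_s$ have subquotients $E_1',E_2'$. If $E\subset E'$ lies in $Y_s$, then $h_E$ has a vertex at $(r,s)$, so $E$ contains $E_1'$. There is exactly one such $E$, and it has subquotients $E_1'$ and $E_2'(-y-\bar y)$. Thus $\pi^{-1}(Y_s)\to Y_s$ is a homeomorphism over $Z_s$. The induced map on $H(Z_s)$ is pull-back by a homotopy equivalence, so it is an isomorphism. Only finitely many strata contribute in each degree, so the five lemma gives the other isomorphisms. Finally, tensoring with a Real line bundle of degree $-1$ returns us to degree $d$ and replaces $s$ by $s-r$.
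\end{proof}

For a real circle $\alpha$, let $\mathcal C_\alpha$ be the stack of data $(z,\ E_1\subset E_1',\ E_2'\subset E_2)$, where $z\in\alpha$ and both inclusions of rank $r$ Real bundles have cokernel $\OO_z$. Let $q$ and $q'$ be the projections to $(E_1,E_2)$ and $(E_1',E_2')$. The fibres of $q'$ are closed manifolds of dimension $2r-1$.

\begin{prop}\label{first}
For $s>s_0$, the only non-zero components of $d_1$ go from $H(Z_{s,B})$ to $H(Z_{s+1,B\triangle\{\alpha\}})$, and they equal $\pm2q'_*q^*$. The bundles $E_{1,x}$ and $E_{2,x}$ are defined on the union of the two levels, and the same formula holds after pulling back to their sphere bundles.
\end{prop}

\begin{proof}
Let $W$ be the open substack of bundles whose polygon lies on or below that of $Z_{s+1}$. Since $s>s_0$, every polygon in $W\cap Y_s$ has a vertex at $r$. So $W\cap Y_s$ is the union of $Z_{s+1}$ and a smooth part $Z_s'$, which differs from $Z_s$ by negligible strata. The group $K_s'$ is the Borel--Moore homology of $W\cap Y_s$, with coefficients in the orientation system of $W$.

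As in Laumon's compactification \cite{lau}, let $Q$ be the stack of pairs $E_1\subset E$, with $E\in W$ and $E_1$ a subsheaf of rank $r$ and degree $s$. The map $Q\to W\cap Y_s$ is proper, and is a homeomorphism over $Z_s'$. If $E\in Z_{s+1}$ has subquotients $E_1',E_2'$, then any subsheaf of rank $r$ not contained in $E_1'$ has degree at most $d/2$. So the fibre over $E$ consists of the subsheaves of colength one in $E_1'$. The cokernel is supported at a real point, so $E_{1,x}$ descends to $W\cap Y_s$.

The map $(E_1\subset E)\mapsto(E_1,E/E_1)$ to the smooth stack of pairs of sheaves is smooth, because $\mathrm{Ext}^2$ vanishes on a curve. The part $Q'$ of $Q$ lying over $Z_{s+1}$ is the preimage of the locus $E/E_1\cong E_2'\oplus\OO_z$, whose normal space is $\mathrm{Ext}^1(\OO_z,E_2')$. Hence the connecting map of $(Q,Q')$ is integration over the sphere in this space.

The sphere double covers the space of modifications $E_2\supset E_2'$. The deck transformation comes from the automorphism $-1$ of $\OO_z$. It acts by $(-1)^r$ both on the orientation of the sphere and on $\det R\Gamma(E_1^*\otimes E/E_1)$, so the two sheets contribute equally. Proper push-forward commutes with connecting maps, and pushing forward along $Q'\to Z_{s+1}$ integrates over $z$ and $E_1$. This is the formula, and the argument is unchanged on the sphere bundles.
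\end{proof}

\section{A lemma in linear algebra}

Let $c\geq3$ be odd, and put
$$\mathsf X=F[\omega_\alpha]/(\omega_\alpha^2)\otimes\Lambda[\eta_\alpha],\qquad\alpha\in C,$$
with $\deg\omega_\alpha=0$ and $\deg\eta_\alpha=3$. A subscript $m$ records the degree in the $\omega_\alpha$, and a superscript $j$ records the degree in the $\eta_\alpha$. Write $\partial_\alpha=\partial/\partial\eta_\alpha$. On the summand $\omega^B\Lambda[\eta_\alpha]$, define
$$\partial=\sum_{\alpha\in B}\partial_\alpha,\qquad\partial'=\sum_{\alpha\notin B}\partial_\alpha,\qquad D=\sum_{\alpha\notin B}\kappa(B,\alpha)\,\omega_\alpha\partial_\alpha,$$
where the $\kappa(B,\alpha)$ are non-zero scalars. These three operators anticommute with one another. Put $X=\ker\partial\cap\ker\partial'$ and $\hat X=\ker(\partial-\partial')$, and define
$$\nu(u)=(1+u)^{c-3}\Big(2^{c-1}-1-\frac{c-1}2(1-u)\Big).$$

\begin{lem}\label{algebra}
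There are polynomials $n_1,\dots,n_{c-1}$ with $\sum_{m\ \mathrm{even}}n_m=\sum_{m\ \mathrm{odd}}n_m=\nu$ and the following property. Let $R$ be a finite dimensional graded vector space and $1\leq m_0<c$. Let $N_m\subseteq X_m\otimes R$, for $m_0\leq m\leq c$, be graded subspaces such that $N_c=0$ and, for $m<c$,
\begin{itemize}
\item[(a)] $DN_m=0$;
\item[(b)] if $\hat\phi\in\hat X_m\otimes R$ and $\partial\hat\phi\in N_m$, then $D\hat\phi\in N_{m+1}$.
\end{itemize}
Then $P(N_m)\leq n_m(t^3)P(R)$ for $m_0\leq m<c$.
\end{lem}

\begin{proof}
\emph{Step 1: removing the constants.} We may assume $R\neq0$. By (b) we have $DX_m\otimes R\subseteq N_{m+1}$. So $D^2$ vanishes on $X_m$ by (a), and on $\hat X_{c-2}$ by (b), for indices at least $m_0$. Fix $B$ and distinct $\alpha,\alpha'\notin B$. If there is a third circle $\alpha''\notin B$, apply $D^2$ to $\omega^B\partial'(\eta_\alpha\eta_{\alpha'}\eta_{\alpha''})$. Otherwise choose $\alpha''\in B$ and apply it to $\omega^B(\partial-\partial')(\eta_\alpha\eta_{\alpha'}\eta_{\alpha''})$. In both cases we find that the products of $\kappa$ along the two paths from $B$ to $B\cup\{\alpha,\alpha'\}$ agree. After rescaling the summands, we may therefore take $\kappa=1$.

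\emph{Step 2: the homology of $\hat X$.} Put $k_j=\binom{c-1}j$. The complex $(\mathsf X,D)$ is a tensor product over $C$, and its homology has basis $\omega^B\eta^B$. In particular the homology is concentrated in $j=m$. The operator $\partial-\partial'$ is exact, so it gives a short exact sequence $0\to\hat X\to\mathsf X\to\hat X\to0$, and hence exact sequences
$$H_m^{j+1}(\mathsf X)\to H_m^j(\hat X)\to H^j_{m+1}(\hat X)\to H^j_{m+1}(\mathsf X).$$
Induction upwards from $m=-1$ shows that $H_m^j(\hat X)=0$ for $m<j$. Induction downwards from $m=c+1$ shows the same for $m>j+1$. We are left with $H^j_j(\hat X)\cong H^j_{j+1}(\hat X)$ and
$$0\to H^j_j(\hat X)\to H^j_j(\mathsf X)\to H^{j-1}_j(\hat X)\to0 .$$
So $H^j_j(\hat X)$ and $H^j_{j+1}(\hat X)$ both have dimension $k_j$.

The map $H^j_m(X)\to H^j_m(\hat X)$ is onto for $m=j+1$, because the target is spanned by the classes $\omega^B\partial\eta^B$, which lie in $X$. It is zero for $m=j\geq1$, because an element of $\ker\partial$ has no term $\omega^B\eta^B$ with $B\neq\emptyset$.

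\emph{Step 3: the homology of $X$.} We have $DX_{c-1}=0$, so $X^\circ=\bigoplus_{0<m<c}X_m$ is a subcomplex. The operator $\partial$ gives a short exact sequence $0\to X\to\hat X\to X^\circ\to0$, with connecting map
$$\beta:H^j_m(X^\circ)\to H^j_{m+1}(X),\qquad 0\leq m<c.$$
By Step 2, the kernel of $\beta$ has dimension $k_{j+1}$ if $m=j+1$, and is zero otherwise. Its cokernel has dimension $k_j$ if $m=j$, and is zero otherwise.

The groups $H^j_m(X^\circ)$ and $H^j_m(X)$ agree for $1<m<c$. For $m=1$ the dimension of the first is larger by $\dim DX_0^{j+1}=k_{j+1}$. Writing $[\,\cdot\,]$ for the truth value of a condition, induction on $m$ gives
\begin{equation}\label{hom}
\dim H^j_m(X^\circ)=k_{j+1}[m\leq j+1]+k_j[m\geq j+1]\qquad(0<m<c).
\end{equation}

\emph{Step 4: the bound.} Define $\bar N^j_m\subseteq X^j_m$ to consist of all cycles if $j\geq m$, and of the cycles whose class is killed by $\beta$ if $j<m$. For $j\leq m-2$ these are exactly the boundaries. Conditions (a) and (b) give $N_m\subseteq\bar N_m\otimes R$, by descending induction on $m$.

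Let $n_m^j=\dim\bar N^j_m$ and $n_m=\sum_jn_m^ju^j$, and set $n_0=n_c=0$. If $b^j_m$ is the dimension of the space of boundaries in $(X^\circ)^j_m$, then $n_m^j=b_m^j+k_{j+1}[m\leq j+1]$. Combining this with (\ref{hom}),
$$n_m^j+n_{m+1}^{j-1}=\dim(X^\circ)^j_m-k_j\,\mathrm{sgn}(m-j)\qquad(0\leq m<c).$$
Sum over the $m$ of one parity. The first term on the right contributes $(2^{c-1}-1)(1+u)^{c-2}$. For either parity the signs add up to $(c-1)/2-j$, and
$$\sum_jk_j\Big(\frac{c-1}2-j\Big)u^j=\frac{c-1}2(1-u)(1+u)^{c-2}.$$
Hence $n_{\mathrm{even}}+un_{\mathrm{odd}}=n_{\mathrm{odd}}+un_{\mathrm{even}}=(1+u)\nu$, and both sums equal $\nu$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

In this section $r=2$, so $\delta_s=4g-2+4(s-s_0)$. By Lemma \ref{rank2}, only the components $Z_{s,B}$ with $B\subseteq C$ have non-zero cohomology. For each $s$ exactly one of them has $B=\emptyset$ or $B=C$, and we call it \emph{extreme}. There are $2^{c-1}-1$ others. Putting $\Pi=(1+t)^{2g}(1+t^3)^{2g-2c}(t+t^2)^c$, we get
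\begin{equation}\label{wall}
P(H(Z_s))=\Pi\Big(\frac{(1+t^3)^{c-1}}{1-t^4}+(2^{c-1}-1)(1+t^3)^{c-2}\Big).
\end{equation}

Let $N_s\subseteq H(Z_s)$ be the kernel of the Gysin map to $H^*(\B\setminus Y_{s+1})$. Equivalently, $N_s$ is the image of $\ker(K_s\to H^*(\B))$. The Gysin sequences give
\begin{equation}\label{morse}
P(M)=P(\B)-\sum_{s\geq s_0}t^{\delta_s}\Big(P(H(Z_s))-(1+t^{-1})P(N_s)\Big).
\end{equation}
The main step is the following.

\begin{prop}\label{bound}
For all $s\geq s_0$ we have $P(N_s)\leq\Pi\,\nu(t^3)$.
\end{prop}

We need two lemmas. Write $p=c_2(E_x)$.

\begin{lem}\label{three}
The subspaces $N_s$ have these properties.
\begin{itemize}
\item[(1)] Their elements vanish on the extreme component.
\item[(2)] $d_1H(Z_s)\subseteq N_{s+1}$.
\item[(3)] Each $\phi\in N_s$ lifts to some $\tilde\phi\in K_s'$ with $p\tilde\phi\in i(N_{s+1})$.
\end{itemize}
\end{lem}

\begin{proof}
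For (1) it suffices, as in \cite{ab}, to show that the Euler class of the normal bundle acts injectively on the extreme component. Up to sign, its square is a Chern class of $-R\Gamma(E_1^*\otimes E_2)$, so it extends over $\B_{\gamma_1}\times\B_{\gamma_2}$. One subquotient has no odd circles; let $a$ be its class $c_2$ at $x$. The calculation of Lemma \ref{rank2}, with constant coefficients, shows that $H^*(\B_{\gamma_1}\times\B_{\gamma_2})$ is $F[a]$ modulo nilpotents.

Now take that subquotient to be $L\oplus\tau^*\bar L$ for a line bundle $L$. Its circle of automorphisms acts on the normal space with weights $\pm1$. So the square of the Euler class is a non-zero multiple of a power of $a$, plus a nilpotent. Since $a$ acts injectively by Lemma \ref{rank2}, this proves (1).

Part (2) holds because $d_1$ factors through $H^*(\B\setminus Y_{s+1})$. For (3), lift $\phi$ to the kernel of $K_s\to H^*(\B)$. The class $p$ vanishes on the components that are not extreme. So $p$ times the lift comes from $K_{s+1}$, and it still maps to zero in $H^*(\B)$.
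\end{proof}

Consider the modifications of a single rank two bundle at a point $z\in\alpha$, either to a subsheaf or to a larger sheaf. They form a correspondence between $\mathcal A^+$ and $\mathcal A^-$. Let $T$, of degree $-1$, be the induced operator for fixed $z$. Let $\bar T$, of degree $-2$, be the one obtained by also integrating over $z$.

\begin{lem}\label{hecke}
Up to non-zero scalars, $T\bar e=1$, $\bar Te=1$, $T\eta=e$ and $\bar T\eta=\bar e$. Both operators kill the other basis elements.
\end{lem}

\begin{proof}
The last claim holds for reasons of degree. Fix a bundle $E'$ for which $\alpha$ is odd, and a nowhere zero real section $f$ of its dual along $\alpha$. The subsheaves $E_{z,\ell}\subset E'$ of colength one are indexed by $z\in\alpha$ and a real line $\ell\subset E'_z$. The restriction of $f$ to the fibre of $E_{z,\ell}$ at $\theta\in\alpha$ vanishes only when $\theta=z$ and $\ell=\ker f(z)$. In local frames it is $(f(v_\ell),(\theta-z)f(v'))$, where $v_\ell$ spans $\ell$ and $v'$ is transverse to it. So the zero is transverse.

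Letting $(\theta,\ell)$ vary gives $T\bar e=\pm1$. In particular the twist in the $z$ direction is trivial, so $\bar T$ is defined. Letting $(z,\ell)$ vary gives $\bar Te=\pm1$. Dualizing handles larger sheaves. The operators from $\mathcal A^-$ to $\mathcal A^+$ come from the same correspondences read backwards. They are therefore transposes of these under Poincar\'e duality, which pairs $1$ with $\eta$ and $e$ with $\bar e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
If $c=1$, then $N_s=0$ by Lemma \ref{three}, and $\nu=0$. So let $c\geq3$. We use only properties (1)--(3). They are preserved when the whole family $(N_s)$ is moved by $\Theta^{-1}$, so we may assume that $s>s_0$.

Let $\rho:\hat Z_s\to Z_s$ be the product of the sphere bundles of $E_{1,x}$ and $E_{2,x}$. It carries the operators $\partial,\partial'$ of the two factors, and a differential $\hat d_1$ given by Proposition \ref{first}. By Lemma \ref{rank2} and (1), $\rho^*$ is injective on $N_s$, and its image on $H(Z_s)$ is $\ker\partial\cap\ker\partial'$. By (3), $\hat d_1\rho^*N_s=0$. We claim that
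\begin{equation}\label{star}
\partial\hat\phi=\partial'\hat\phi\in\rho^*N_s\quad\Longrightarrow\quad\hat d_1\hat\phi\in\rho^*N_{s+1}.
\end{equation}

By (2), it suffices to find one suitable $\hat\phi$ for each $\phi\in N_s$. Put $a_i=c_2(E_{i,x})$. The classes $c_1(E_{i,x})$ vanish on both levels, so their product acts as zero on $K_s'$, and $p$ acts as $a_1+a_2$. By (3) we can write, on cochains, $(a_1+a_2)\tilde\phi=i(\psi)+dv$ with $\psi\in N_{s+1}$. Choose transgression cochains $\theta_i$ on the sphere bundles, with $d\theta_i=a_i$. Then $(\theta_1+\theta_2)\tilde\phi-v$ has coboundary $i(\psi)$. Its restriction $\hat\phi$ to $\hat Z_s$ is a cocycle with $\partial\hat\phi=\partial'\hat\phi=\rho^*\phi$ and $\hat d_1\hat\phi=\pm\rho^*\psi$. This proves (\ref{star}).

In $H(\hat Z_{s,B})$, each circle of $C$ is odd for exactly one of $E_1,E_2$. So it contributes one factor $\langle1,\eta\rangle$ and one factor $\langle\bar e,e\rangle$. Hence
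$$H(\hat Z_{s,B})\cong\omega^B\Lambda[\eta_\alpha]\otimes R,\qquad R=A\otimes A\otimes\langle\bar e,e\rangle^{\otimes c},\qquad P(R)=\Pi,$$
and $\partial,\partial'$ become the operators of \S4.

The correspondence $\mathcal C_\alpha$ is pulled back from a neighbourhood of $\alpha$. So $q'_*q^*$ is linear over the classes from the other circles and over the degree $3$ generators of $A$. On the two factors belonging to $\alpha$ it acts by $T\otimes\bar T\pm\bar T\otimes T$. For $\alpha\notin B$, Lemma \ref{hecke} shows that this sends
$$\bar e\otimes\eta\mapsto1\otimes\bar e,\qquad e\otimes\eta\mapsto1\otimes e,$$
up to non-zero scalars, and kills the other basis vectors. After rescaling bases, it is $\omega_\alpha\partial_\alpha$. Finally, a degree $1$ generator of $A$ has pull-backs by $q$ and $q'$ that differ by a class from $H^1(\alpha)$, since the determinant changes by $\OO(z)$. This only adds terms with fewer degree $1$ generators.

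Order the summands first by $|B|$ and then by the number of degree $1$ generators of $A\otimes A$. The leading part of $\hat d_1$ is then an operator $D$ as in \S4, while $\partial$ and $\partial'$ are homogeneous. Let $N_{s,m}$ be the space of leading terms of elements of $\rho^*N_s$ that have $|B|=m$. In (\ref{star}) we may choose $\hat\phi$ one homogeneous component at a time, because $\partial$ maps $\hat X_m$ onto $X_m$ for $0<m<c$. It follows that $N_{s,m},N_{s+1,m+1},\dots$ satisfy the hypotheses of Lemma \ref{algebra}. Therefore $P(N_{s,m})\leq\Pi\,n_m(t^3)$. Summing over $m\equiv s$ mod $2$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $\Phi(t)$ be the expression in the theorem. Substituting Lemma \ref{rank4} and (\ref{wall}) into (\ref{morse}) gives
$$\Phi(t)-P(M)=(1+t^{-1})\sum_{s\geq s_0}t^{\delta_s}\epsilon_s,\qquad\epsilon_s=\Pi\,\nu(t^3)-P(N_s).$$
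By Proposition \ref{bound}, $\epsilon_s\geq0$. By Proposition \ref{period}, $\Theta$ maps $N_{s+2}$ injectively into $N_s$, so $\epsilon_{s+2}\geq\epsilon_s$. If any $\epsilon_s$ were non-zero, the right side would be unbounded as $t\to1^-$.

But $P(M)$ is a polynomial and $\Phi$ is regular at $t=1$. Indeed, the two products in the numerator of the first line of $\Phi$ both have value $2^{4g-1}$ and logarithmic derivative $8g-7/2$ at $t=1$. So every $\epsilon_s$ is zero.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Now $r=1$ and $C$ separates, so $\delta_s=g+2(s-s_0)$. By Lemma \ref{rank1}, each of the $2^{c-1}$ components of $Z_s$ contributes $H^*((S^1)^{2g})$.

\begin{lem}\label{small}
For large $s$, the homology of $d_1$ at $H(Z_s)$ has Poincar\'e polynomial at most $(1+t)^{2g}$.
\end{lem}

\begin{proof}
Fix $\alpha_0\in C$, and index the components of $Z_s$ by the subsets $B\setminus\{\alpha_0\}$. By Proposition \ref{first}, the component of $d_1$ belonging to $\alpha$ is $\pm2\iota_\alpha$, where $\iota_\alpha$ is contraction with the loop $z\mapsto(\OO(-z),\OO(z))$. The loops with $\alpha\neq\alpha_0$ are part of a basis of $H_1$; let $\xi_\alpha$ be dual classes.

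With respect to the size of the subset, the leading part of $d_1$ is $\sum_{\alpha\neq\alpha_0}\pm2\omega_\alpha\iota_\alpha$. Its square is zero, so the signs can be removed by rescaling. It is then a tensor product of $c-1$ complexes with homology $\langle1,\omega_\alpha\xi_\alpha\rangle$ and an exterior algebra on the other $2g-c+1$ generators. Passing to the leading part cannot increase the rank.
\end{proof}

Let $S$ be the half of $\Sigma$ containing $x$. Choose loops $\ell_1,\dots,\ell_g$ in its interior, outside the disc, that form a basis of $H_1(S)$. Let $T$ now denote the transpose, on homology, of the operator $\pi'_*\pi^*$ from Proposition \ref{period}. Let $T_i$ be defined in the same way, with $y$ running around $\ell_i$. These operators have degrees $2$ and $3$ and lower $d$ by two, so we consider all odd $d$ together. The operator $T$ commutes with each $T_i$. Let $\zeta$ run through a basis of $H_*((S^1)^g)$, mapped to $H_*(\B)$ by tensoring a fixed bundle with line bundles.

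\begin{lem}\label{basis}
The classes $T^mT_J\zeta$, for $m\geq0$ and $J\subseteq\{1,\dots,g\}$, form a basis of $H_*(\B)$. In particular $P(\B)=(1+t)^g(1+t^3)^g/(1-t^2)$.
\end{lem}

\begin{proof}
The homotopy quotient of an odd factor of $\Y$ is $BO(1)^2$, which is acyclic. So $c_2$ is canonically trivial along $\partial S$, and has slant products $b_1,\dots,b_g$ with the basis of $H_1(S,\partial S)$ dual to the $\ell_i$. From the description of $\Y$, the ring $H^*(\B^\circ)$ is exterior on the $b_i$ and on $g$ classes of degree $1$ pulled back by the determinant.

A modification at $y$ changes $c_2$ by the class of the point $y$ times a class of degree $\pm1$ on the projective line of modifications. So the transpose of $T_i$ acts on this ring as $\pm\partial/\partial b_i$. It follows that the classes $T_J\zeta$ project to a basis of $H_*(\B^\circ)$.

The operator $T$ acts along the fibres of $\B\to\B^\circ$. It acts on the fibre homology $H_*(\Omega SU(2))=F[T]$ as multiplication by the generator. Thus the Serre spectral sequence collapses, and the lemma follows.
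\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\bar K_s$ be the image of $K_s$ in $H^*(\B)$. The quotient $\bar K_s/\bar K_{s+1}$ is a subquotient of the homology in Lemma \ref{small}. By Proposition \ref{period}, its dimension is non-decreasing in $s$. Comparing with the pole of $P(\B)$ at $t=1$, we see that the dimension is eventually $2^{2g}$.

So for large $s$ the bound of Lemma \ref{small} is attained, and there are no higher differentials. The image of $d_1$ then has Poincar\'e polynomial $(2^{c-1}-1)(1+t)^{2g-1}$, and
$$P(\bar K_s)=t^{\delta_s}\frac{(1+t)^{2g}}{1-t^2},\qquad P(K_s)=P(\bar K_s)+t^{\delta_s}(2^{c-1}-1)(1+t)^{2g-1}.$$
By Proposition \ref{period}, the resulting expression for $P(K_s)$ is valid for all $s\geq s_0$.

Put $k=\delta_s/2$, and let $G_k\subseteq H_*(\B)$ be the annihilator of $\bar K_s$, that is, the image of $H_*(\B\setminus Y_s)$. These subspaces have three properties.
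\begin{itemize}
\item $G_k=T^{-1}G_{k+1}$, by Proposition \ref{period}.
\item $T_iG_k\subseteq G_{k+1}$, because passing to a subsheaf does not raise the polygon.
\item $T^m\zeta\in G_k$ for $m<k$, because $Y_s$ has codimension $2k$ and is invariant under tensoring with line bundles of degree zero.
\end{itemize}
If $m+|J|<k$, then $T_JT^{m+|J|}\zeta\in G_{k+|J|}$, and so $T^mT_J\zeta\in G_k$. For large $k$, the formula for $P(\bar K_s)$ shows that these classes span $G_k$. The first property then shows that they span it for every $k\geq g/2$. Taking $k=g/2$,
$$P(G_{g/2})=(1+t)^g\sum_{j<g/2}\binom gj\frac{t^{3j}-t^{g+j}}{1-t^2}.$$
The long exact sequence of $(\B,\B\setminus Y_{s_0})$ gives
$$P(M)=P(G_{g/2})+t^{-1}\big(P(K_{s_0})-P(\B)+P(G_{g/2})\big),$$
which is the stated formula.
\end{proof}

\section{Examples}\label{examples}

\begin{cor}
The manifolds in Theorems \ref{thm4} and \ref{thm2} have no odd torsion in their integral cohomology. If $C$ does not separate, then $M(4,d,C)$ has total Betti number
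$$2^{4g-4}(4g+2^c-c-3),$$
and the cokernel of $H^*(\B)\to H^*(M(4,d,C))$ has dimension at least $2^{4g-3}(2^{c-1}-1)$.
\end{cor}

\begin{proof}
The formulas do not depend on $F$, which gives the first claim. The total Betti number is the value of Theorem \ref{thm4} at $t=1$. The cokernel is isomorphic to $\ker(K_{s_0}\to H^*(\B))$. This surjects onto $N_{s_0}$, which has dimension $\Pi(1)\nu(1)$.
\end{proof}

\begin{example}
Let $g=c=3$. Then $P(M(4,d,C))$ is $(1+t)^3$ times the palindromic polynomial of degree $30$ that begins
\begin{multline*}
1+3t^3+2t^4+3t^5+3t^6+8t^7+12t^8+7t^9+15t^{10}\\
+22t^{11}+30t^{12}+36t^{13}+49t^{14}+66t^{15}+\cdots.
\end{multline*}
The proof did not use Poincar\'e duality on $M$, or regularity of the formula at $t=\pm i$. Both serve as checks. For $c\geq3$, each line of Theorem \ref{thm4} has a pole at $t=\pm i$, and the two poles cancel.
\end{example}

\begin{example}
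For $g=2$, Theorem \ref{thm2} gives $(1+t)^2(1+t^3)$ if $c=1$, and $(1+t)^5$ if $c=3$. For $g=4$ and $c=1$ it gives $(1+t)^4(1+t^2+4t^3+4t^6+t^7+t^9)$. The second factor is the Poincar\'e polynomial found by Newstead \cite{new} for the framed moduli space of odd degree bundles on a surface of genus two.
\end{example}

\end{document}
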